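\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sS}{{\mathcal S}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\title[A short proof of the Athanasiadis--Linusson bijection]
{A Short Proof of the Athanasiadis--Linusson Bijection for the Shi Arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athanasiadis and Linusson labeled the regions of the Shi arrangement bijectively by parking functions. We give a short, self-contained proof of their theorem. Their labeling is easily seen to be injective, while the Pak--Stanley labeling, by an argument of Mazin, is easily seen to attain every parking function. Together these two facts force both labelings to be bijections, with no need to know the number of regions. The graphical and extended versions of the theorem follow as well.
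\end{abstract}

\maketitle

\section{Introduction}

Finitely many affine hyperplanes in $\RR^n$ form an \textit{arrangement}, and the connected pieces left when they are deleted are its \textit{regions}. The hyperplanes $x_i=x_j$ make up the \textit{braid arrangement} $\sA_n$, which has one region for each ordering of $[n]=\{1,\ldots,n\}$. Adding one translate of each gives the \textit{Shi arrangement} $\sS_n$:
\[ x_i-x_j=0,\,1 \qquad (1\le i<j\le n). \]

\begin{theorem}\label{shi}
{\rm (Shi \cite[Cor.\ 7.3.10]{Sh})}
The arrangement $\sS_n$ has $(n+1)^{n-1}$ regions.
\end{theorem}

The same number counts the parking functions on $[n]$, and there are two classical ways to label the regions by them: the map $\lambda$ of Pak and Stanley \cite{St1,St2} and the map $\sigma_n$ of Athanasiadis and Linusson \cite{AL}. The main theorem of \cite{AL} states that $\sigma_n$ is a bijection. Its proof builds an inverse by interleaving chains of arcs, one chain at a time. To complete that argument one must check that the interleaving exists and is unique, that the inequalities encoded by the resulting diagram have a common solution, and that the two maps undo each other. These checks are not carried out in \cite{AL}.

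One way around such work is to quote Theorem \ref{shi}. M\'esz\'aros \cite[\S 2.1]{Me} does so to show that every diagram comes from a region. Mazin \cite{Ma}, simplifying an argument of Hopkins and Perkinson \cite{HP}, proves that $\lambda$ is surjective and then quotes the count to get injectivity. Another way is to encode the regions of the finer Catalan arrangement by words and to single out one word for each Shi region. This is the route of Bernardi's bijection with trees \cite[\S 8]{Be}, a close relative of $\sigma_n$, and of the recent treatment of $\lambda$ by Bernardi and Goregaokar \cite{BG}. A direct proof for $\lambda$ is given in \cite{DG}.

\vspace{0.1 in}
The point of this note is that each labeling has an easy half, and that the two halves are opposite. The map $\sigma_n$ is injective, and the map $\lambda$ attains every parking function. Hence
\[ \#\{\text{regions}\}\ \le\ \#\{\text{parking functions}\}\ \le\ \#\{\text{regions}\}, \]
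and both maps are bijections. We never have to construct a diagram, realize one by a point, or evaluate either of these numbers. Neither half is new by itself. The first is the uniqueness part of the construction in \cite{AL}, which we phrase as a first-in-first-out rule like the one used for words in \cite{Be,BG}. The second is Mazin's wall-crossing argument. We prove both in full. What we have not found in the literature is their combination.

The generalizations in \cite{AL} come at little extra cost. For a simple graph $G$ on $[n]$, let $\sS_{n,G}$ consist of $\sA_n$ and the hyperplanes $x_i-x_j=1$ with $i<j$ and $ij\in G$. Let $H$ be the subgroup of $\ZZ_{n+1}^n$ generated by $(1,\ldots,1)$. Call a sequence $(a_1,\ldots,a_n)$ \textit{$G$-admissible} if $ij\in G$ whenever $i$ and $j$ are the positions of two successive occurrences of a value.

\begin{theorem}\label{cosets}
{\rm (\cite[Thm.\ 1.2]{AL})}
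There is a bijection from the regions of $\sS_{n,G}$ to the cosets of $H$ in $\ZZ_{n+1}^n$ whose members are $G$-admissible.
\end{theorem}

The argument also applies to the \textit{extended Shi arrangement} $\sS_n^k$, given for $k\ge1$ by
\[ x_i-x_j=-k+1,\,-k+2,\ldots,k \qquad (1\le i<j\le n). \]

\vspace{0.1 in}
The main theorem is proved in Section 2. Section 3 treats $\sS_{n,G}$ and $\sS_n^k$. Section 4, on which nothing earlier depends, exhibits a point of the region with a given label and ends with a question.

\section{The bijection}

A map $f:[n]\to[n]$ is a \textit{parking function} if, for each $p\in[n]$, at least $p$ indices $i$ satisfy $f(i)\le p$. We identify $f$ with the sequence $(f(1),\ldots,f(n))$.

We recall the labeling of \cite{AL}. Given a region $R$ of $\sS_n$, let $w=w_1\cdots w_n$ be the word with $x_{w_1}>\cdots>x_{w_n}$ on $R$. Call a pair $(i,j)$ \textit{long} if $i<j$ and $x_i-x_j>1$ on $R$. A long pair spans a segment of $w$, which begins at $i$ and ends at $j$. The \textit{arcs} of $R$ are the long pairs whose segments are minimal under inclusion, and $w$ with its arcs is the \textit{diagram} of $R$. Since no arc contains another,
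\begin{equation}\label{fifo}
\text{of any two arcs, one both begins and ends strictly before the other.}
\end{equation}
In particular, the arcs link the letters of $w$ into disjoint increasing \textit{chains}, possibly of a single letter.

\vspace{0.1 in}
\noindent
\textbf{Example.} The region of $\sS_5$ containing $(1.3,\,1.6,\,0.4,\,0.5,\,0)$ has $w=21435$. Its long pairs are $(2,4)$, $(2,3)$, $(2,5)$ and $(1,5)$. The first and last of these are the arcs, so the chains are $24$, $15$ and $3$.

\begin{definition}\label{sigma}
The label $\sigma_n(R)$ is the function $f$ for which $f(i)$ is the position in $w$ at which the chain through $i$ begins.
\end{definition}

Since $f(w_p)\le p$ for all $p$, the label is a parking function. In the example it is $(2,1,4,1,2)$.

\begin{theorem}[Main Theorem]\label{main}
Every parking function on $[n]$ equals $\sigma_n(R)$ for exactly one region $R$ of $\sS_n$.
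\end{theorem}

\begin{proof}
Both sets are finite, so the following two steps suffice.

\smallskip
\textit{Step 1: $\sigma_n$ is injective.} We recover $R$ from $f=\sigma_n(R)$. The chains are the nonempty fibers of $f$, each in increasing order, so we know which pairs of letters are arcs. Suppose that $w_1\cdots w_{p-1}$ is known. If $p$ is a value of $f$, then $w_p=\min f^{-1}(p)$. If not, an arc ends at $w_p$. Among the arcs that begin but do not end in $w_1\cdots w_{p-1}$, it is the first to end. By (\ref{fifo}) it is the first of them to begin, and this identifies it. Thus $f$ determines $w$. Finally, a pair $i<j$ is long exactly when $i$ precedes $j$ and the segment from $i$ to $j$ contains an arc. So we know on which side of every hyperplane $R$ lies.

\smallskip
\textit{Step 2: there are at least as many regions as parking functions.} Put $c_{ij}=1$ for $i<j$ and $c_{ij}=0$ for $i>j$. Then $\sS_n$ has one hyperplane $x_i-x_j=c_{ij}$ for each ordered pair $i\ne j$. Say that $i$ \textit{beats} $j$ in $R$ if $x_i-x_j>c_{ij}$ on $R$, and define $\lambda(R)$ by
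\[ \lambda_i(R)=1+\#\{j : i \text{ beats } j \text{ in } R\}. \]
We show that any parking function $f$ equals $\lambda(R)$ for some $R$.

Call $R$ \textit{good} if $\lambda_i(R)\le f(i)$ for all $i$, with equality whenever $i$ is beaten. The region containing $(-\frac1n,-\frac2n,\ldots,-1)$ is good, since nobody is beaten there. Choose a good $R$ with $\sum_i\lambda_i(R)$ as large as possible, and suppose that the set $I=\{i:\lambda_i(R)<f(i)\}$ has $r>0$ elements. As $f$ is a parking function and only $n-r$ indices lie outside $I$, some $i\in I$ has $f(i)\le n-r+1$. This $i$ beats fewer than $n-r$ indices, so it fails to beat some $j\notin I$.

Start from a generic point of $R$ and raise the coordinates indexed by $I$ at a common speed. Since $x_i-x_j$ grows without bound, we leave $R$. By genericity we do so through a single hyperplane $x_a-x_b=c_{ab}$, and exactly one of $a,b$ lies in $I$. It is not $b$: the elements of $I$ are unbeaten, so $x_a-x_b$ would start below $c_{ab}$ and decrease. Hence $a\in I$, $b\notin I$, and the only change is that $a$ now beats $b$. The new region is good and has a larger sum, a contradiction. So $I$ is empty and $\lambda(R)=f$.
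\end{proof}

Now that $\sigma_n$ is known to be onto, Step 1 is an algorithm for its inverse. For $f=(2,1,4,1,2)$ it puts $2$, $1$ and $3$ in positions $1$, $2$ and $4$. At position $3$ both arcs are open and $(2,4)$ began first, so $w_3=4$. Then $w_5=5$.

\vspace{0.1 in}
The map $\lambda$ of Step 2 is the Pak--Stanley labeling, in the convention of \cite{BG} with all entries increased by $1$. Its image contains the parking functions, which are exactly as numerous as the regions. So the image contains nothing else, and $\lambda$ is injective.

\begin{corollary}
The Pak--Stanley labeling is also a bijection from the regions of $\sS_n$ to the parking functions on $[n]$.
\end{corollary}

Pollak's lemma \cite[p.\ 13]{FR} says that reduction modulo $n+1$ turns the parking functions into a complete set of representatives for the cosets of $H$. With it, Theorem \ref{main} gives a bijection from the regions to $\ZZ_{n+1}^n/H$, and Theorem \ref{shi} follows.

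\section{Generalizations}

We now prove the two extensions of the main theorem given in \cite[\S 3]{AL}. The first is a consequence of Theorem \ref{main}, and the second has the same proof.

\vspace{0.1 in}
\textit{Arrangements between $\sA_n$ and $\sS_n$.}
For a region of $\sS_{n,G}$, require long pairs to be edges of $G$. Arcs, chains and the label $\sigma_{n,G}$ are then defined as in Section 2.

\begin{theorem}\label{graph}
The map $\sigma_{n,G}$ sends the regions of $\sS_{n,G}$ bijectively onto the $G$-admissible parking functions on $[n]$.
\end{theorem}

\begin{proof}
Successive elements of a fiber of a label form an arc, and so an edge of $G$. Thus labels are $G$-admissible. Step 1, with its test for long pairs applied only to edges of $G$, shows that $\sigma_{n,G}$ is injective.

Let $f$ be a $G$-admissible parking function. Take the region $R$ of $\sS_n$ with $\sigma_n(R)=f$, and let $R'$ be the region of $\sS_{n,G}$ containing it. The two have the same word, and the long pairs of $R'$ are those of $R$ that lie in $G$. By admissibility these include all the minimal long pairs of $R$. Hence $R$ and $R'$ have the same arcs, and $\sigma_{n,G}(R')=f$.
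\end{proof}

Admissibility depends only on which entries of a sequence are equal, so it is constant on the cosets of $H$. Pollak's lemma therefore turns Theorem \ref{graph} into Theorem \ref{cosets}.

\vspace{0.1 in}
\textit{The extended Shi arrangements.}
A \textit{$k$-parking function} on $[n]$ is a map $f$ from $[n]$ to the positive integers such that, for each $p\in[n]$, at least $p$ indices $i$ satisfy $f(i)\le 1+k(p-1)$. There are $(kn+1)^{n-1}$ of them \cite{St2}, although the proof below does not use this.

Each index $i$ now has $k$ \textit{letters}, the forms $x_i+m$ with $0\le m<k$. On a region $R$ of $\sS_n^k$ the $kn$ letters are totally ordered, and we list them in decreasing order as a word $y$. Consider the pairs
\begin{align*}
&(x_i+m,\ x_i+m-1) &&\text{for } 0<m<k,\\
&(x_i,\ x_j+k-1) &&\text{for } i<j \text{ with } x_i-x_j>k \text{ on } R.
\end{align*}
The arcs are those whose segments in $y$ are minimal, so (\ref{fifo}) still holds. The two letters differ by exactly $1$ in a pair of the first kind and by more than $1$ in a pair of the second kind. Hence every pair of the first kind is an arc. It follows that a chain runs through all the letters of some indices $i_1<i_2<\cdots$, one index after another, with $m$ decreasing within each index.

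\begin{definition}
The label $\sigma_n^k(R)$ is the function $f$ for which $f(i)$ is the position in $y$ at which the chain through the letters of $i$ begins.
\end{definition}

The first $1+k(p-1)$ letters of $y$ belong to at least $p$ different indices, so $f$ is a $k$-parking function.

\begin{theorem}
Every $k$-parking function on $[n]$ equals $\sigma_n^k(R)$ for exactly one region $R$ of $\sS_n^k$.
\end{theorem}

\begin{proof}
\textit{Step 1.} The fibers of $f=\sigma_n^k(R)$ determine the chains, and hence the arcs. If $p$ is a value of $f$, the $p$th letter of $y$ is $x_i+k-1$ with $i=\min f^{-1}(p)$. Otherwise (\ref{fifo}) shows that it ends the arc which began first among those still open. So $f$ determines $y$, which locates $R$ relative to the hyperplanes $x_i-x_j=l$ with $|l|<k$. For $i<j$, we have $x_i-x_j>k$ on $R$ exactly when $x_i$ precedes $x_j+k-1$ and the segment they span contains an arc. Indeed, such an arc forces $x_i-x_j\ge k$, and equality never holds on $R$; the converse is the definition of arcs. Thus $f$ determines $R$.

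\smallskip
\textit{Step 2.} The hyperplanes of $\sS_n^k$ are $x_i-x_j=c_{ij}+m$ for $i\neq j$ and $0\le m<k$, each listed once. For $i\ne j$, say that $i$ beats the letter $x_j+m$ if $x_i-x_j>c_{ij}+m$. Let $\lambda_i(R)$ be one more than the number of letters that $i$ beats, and call an index beaten if one of its letters is.

Given a $k$-parking function $f$, define good regions as before. The region containing $(-\frac1n,\ldots,-1)$ is again good. Choose a good $R$ with the largest sum, and suppose that $I=\{i:\lambda_i(R)<f(i)\}$ has $r>0$ elements. Some $i\in I$ has $f(i)\le 1+k(n-r)$. It beats fewer than $k(n-r)$ letters, so it fails to beat a letter of some $j\notin I$. Raising the coordinates in $I$ from a generic point therefore takes us out of $R$, through a single hyperplane $x_a-x_b=c_{ab}+m$. The elements of $I$ are unbeaten, so $a\in I$ and $b\notin I$, and the only change is that $a$ now beats $x_b+m$. We reach a good region with a larger sum, which is impossible. Hence $\lambda(R)=f$.

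So there are at least as many regions as $k$-parking functions, and the injection $\sigma_n^k$ is a bijection.
\end{proof}

\section{Remarks and open problems}

1. Step 1 yields the inequalities defining $\sigma_n^{-1}(f)$, and counting shows that they are consistent. A reader who wants an actual solution can obtain one as follows. The chains are placed in the same order as in \cite{AL}, and the idea of realizing a word by unit steps and shrinking increments is not new; compare \cite[Prop.\ 8.1]{Be}.

Let $f$ be a parking function. Take its values $p$ in increasing order, and write $f^{-1}(p)=\{i_0<\cdots<i_r\}$. At stage $p$ set
\[ t_{i_m}=s_p+2^{-p}+m \qquad (0\le m\le r), \]
where $s_1=0$ and, for $p>1$, $s_p$ is the $(p-1)$st smallest of the numbers $t_j$ already chosen. The parking condition guarantees that there are enough of them.

\begin{theorem}
The point $x=-(1+2^{-n})(t_1,\ldots,t_n)$ lies in the region of $\sS_n$ labeled $f$.
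\end{theorem}

\begin{proof}
By induction, $t_i$ is an odd multiple of $2^{-f(i)}$. So the $t_i$ are distinct, and $t_j-t_i=1$ exactly when $j$ is the successor of $i$ in a fiber. Call such a pair $(i,j)$ a \textit{link}. All the $t_i$ are multiples of $2^{-n}$, so $x$ avoids the hyperplanes, and its long pairs are the pairs $i<j$ with $t_j-t_i\ge1$. In particular, links are arcs.

The numbers chosen before stage $p$ are multiples of $2^{1-p}$. Hence $s_p+2^{-p}$ is the $p$th smallest number after stage $p$, and all later numbers exceed it. Thus the least element of $f^{-1}(p)$ has position $p$ in $w$.

It remains to show that every long pair $(i,j)$ contains a link, for then the arcs are the links and the chains are the fibers. Let $t_h$ be the least of the numbers that are at least $t_i+1$, so that $t_h\le t_j$. Suppose that $h$ is the least element of its fiber, say $t_h=s_p+2^{-p}$. Then $t_i$, being smaller, was chosen before stage $p$. So $t_i+1$ and $s_p$ are both multiples of $2^{1-p}$, which gives $t_i+1\le s_p<t_h$ and contradicts the choice of $h$. Therefore $h$ ends a link. Since $t_h-1\ge t_i$, that link lies within $(i,j)$.
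\end{proof}

\vspace{0.1 in}
2. Labelings in the spirit of $\sigma_n$ are known for the Shi arrangements of all crystallographic root systems \cite{ARR}, and there is a bijective encoding of the faces of $\sS_n$ of every dimension \cite{Le}. We do not know whether these results can also be proved by pairing an easy injection with an easy surjection.

\end{document}
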